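# A direct proof of Hillman's characterization of the groups of fibred 2-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillman proved, under two assumptions, that a 2-knot group is the group of a fibred 2-knot if and only if its commutator subgroup is finitely generated. We give a direct proof which avoids the splitting and classification theory of $PD_3$-complexes and the theory of homotopy equivalences of reducible 3-manifolds. It needs only the first assumption, that $PD_3$-groups are 3-manifold groups.

## 1. Introduction

A 2-knot is a locally flat 2-sphere in $S^4$. An automorphism $\theta$ of a group $\nu$ is *meridianal* if the elements $g^{-1}\theta(g)$ normally generate $\nu$. We write $T_k^*=Q_8\rtimes\mathbb Z/3^k$, so that $T_1^*$ is the binary tetrahedral group, and $I^*$ for the binary icosahedral group.

**Theorem A.** *Assume that every $PD_3$-group is the fundamental group of a closed aspherical 3-manifold. For a 2-knot group $\pi$ the following are equivalent.*

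1. *$\pi$ is the group of a fibred 2-knot.*
2. *$\pi\cong\nu\rtimes_\theta\mathbb Z$, where $\nu=\pi_1N$ for a closed orientable 3-manifold $N$, and $\theta$ is a meridianal automorphism fixing the image of $[N]$ in $H_3(\nu)$.*
3. *The commutator subgroup $\pi'$ is finitely generated.*

### Previous work

This is the main theorem of Hillman [H1, Theorem 3], where it has a second assumption: if the group of an indecomposable $PD_3$-complex is virtually free and maps onto $T_1^*$, then it is finite.

Hillman's proof is the only one I know. It starts from the theorem of Hillman and Kochloukova [HK] that the infinite cyclic cover of the knot manifold satisfies 3-dimensional duality. It then quotes the results in the left column below, with those of Turaev and Crisp extended to $FP_2$ groups. The right column shows what replaces them here.

| Used in [H1] | Used here |
|---|---|
| Crisp's structure theory [C] and the classification of indecomposable $PD_3$-complexes [H2] | The action on ends, and a parity count (§§3, 4) |
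| Turaev's splitting theorem [T] | Dimension shifting (Lemma 5) |
| The determination of finite commutator subgroups of 2-knot groups [H3, Theorem 15.12] | One quaternion formula, giving both the space form and its monodromy (Lemma 6) |
| Swarup's realization theorem [Sw], the splitting of homotopy equivalences [HL, La], and an adjustment of the lens space summands | Building the fibre and monodromy together (§6) |

### What is new

Besides removing these dependencies, we prove the following unconditional statement, which makes the second assumption unnecessary.

**Theorem B.** *Let $M$ be a closed orientable 4-manifold with $\chi(M)=0$ and $\pi_1M=G\rtimes\mathbb Z$, where $G$ is finitely generated. Then $G$ is a free product of infinite cyclic groups, orientable $PD_3$-groups, and finite groups which have cohomological period dividing 4 and at most one involution.*

Removing that assumption matters, because it has turned out to be false. The final version of [H2, §6], which is later than [H1], realizes $T_1^**_{\mathbb Z/2}S_3$ by an indecomposable $PD_3$-complex. It also realizes the perfect group $I^**_{\mathbb Z/2}S_3$, which the abelianization argument of [H1] cannot exclude. In [H2] Hillman asks whether the product of such a complex with $S^1$ is homotopy equivalent to a closed 4-manifold, and notes that a semicharacteristic argument rules out the case of a finite dihedral group. By Theorem B the answer is no.

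### Quoted results

We use textbook group theory and topology, including topological transversality and the 4-dimensional Poincaré conjecture [FQ], and the following five general theorems. Each already underlies the earlier proof.

**(Q1)** [K] Let $\pi=G\rtimes\langle t\rangle$ be finitely generated. Let $\Lambda_\pm$ be the Novikov rings of series $\sum_{n\ge n_0}a_nt^{\pm n}$ with $a_n\in\mathbb ZG$. A square matrix over $\Lambda_\pm$ with a one-sided inverse is invertible.

**(Q2)** (Dunwoody [DD, VI.6.3]) An $FP_2$ group is the fundamental group of a finite graph of groups with finite edge groups and finitely generated vertex groups, each finite or one-ended.

**(Q3)** (Milnor's list [M1, §3]) A finite group $F$ with at most one involution and period dividing 4, that is, with $H^4(F;\mathbb Z)\cong\mathbb Z/|F|$, is $B\times\mathbb Z/m$ with $(m,|B|)=1$. Here $B$ is one of
$$1,\quad Q_8,\quad T_k^*,\quad I^*,$$
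or, in Milnor's notation, one of
$$Q_{8n}\ (n\ge2),\quad Q(8n,k,l)\ (k>1),\quad D_{2^k(2n+1)},\quad P_{48},\quad P''_{48r}.$$
In particular, $F$ is cyclic if its order is odd. Each group in the second row has a characteristic subgroup of index 2. For the first family take the cyclic one, and for the second take the centralizer of the normal Hall subgroup $\mathbb Z/k$. The others have only one subgroup of index 2.

**(Q4)** (Fouxe-Rabinovitch; see [G]) Let $G=G_1*\dots*G_n$ with freely indecomposable factors. Then $\operatorname{Aut}G$ is generated by the automorphisms which map each factor onto a factor, together with the *elementary* automorphisms. An elementary automorphism is the identity on all factors but one, $G_i$. For some $g$ in another factor, it either conjugates $G_i$ by $g$ or, when $G_i=\langle x\rangle\cong\mathbb Z$, sends $x$ to $xg$ or $gx$.

**(Q5)** (Waldhausen, Mostow, Scott, Perelman; see [AFW, §2.1]) Every automorphism of the fundamental group of a closed orientable aspherical 3-manifold is induced by a homeomorphism.

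## 2. Duality

Call a group $G$ *admissible* if it arises as in Theorem B, and write $\pi_1M=G\rtimes\langle t\rangle$. A subgroup of finite index in $G$ is normalized by some $t^n$ with $n>0$, and so is again admissible.

Let $Y=\widetilde M/G$. Represent the projection $\pi_1M\to\mathbb Z$ by a map $M\to\mathbb R/\mathbb Z$ transverse to $0$, and lift it to $f:Y\to\mathbb R$. The closed oriented 3-manifold $V=f^{-1}(0)$ cuts $Y$ into the two halves $Y_\pm=\{\pm f\ge0\}$.

The first lemma is essentially the theorem of [HK]. We include a proof, which combines their Novikov ring method with Milnor's duality argument [M2].

**Lemma 1.** *For all $\mathbb ZG$-modules $L$ there are natural isomorphisms*
$$\cap[V]:H^i(Y;L)\to H_{3-i}(Y;L),\qquad H^i(Y_+;L)\cong H_{3-i}(Y_-;L).$$
*The complexes $C_*(Y;\mathbb ZG)$ and $C_*(Y_+;\mathbb ZG)$ are chain equivalent to complexes of finitely generated projective modules in degrees $0,\dots,3$. In particular, $G$ is $FP_2$.*

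*Proof.* We compute chains using a finite complex homotopy equivalent to $M$. Let $x_1,\dots,x_m$ generate $G$. There are relations $x_i=tw_i(x_1,\dots,x_m)t^{-1}$. Their Fox matrix with respect to the $x_j$ is $I-tJ$, where $J$ has entries in $\mathbb ZG$. Both $I-tJ$ and $t-1$ are invertible over $\Lambda_+$, so $H_0(M;\Lambda_+)=H_1(M;\Lambda_+)=0$. The same holds for $\Lambda_-$.

Poincaré duality interchanges $\Lambda_+$ and $\Lambda_-$. We may therefore cancel the terms of $C_*(M;\Lambda_\pm)$ above degree 2 as well as those below it. What remains is one finitely generated projective module $Q$. Since $\chi(M)=0$, we have $Q\oplus\Lambda_\pm^n\cong\Lambda_\pm^n$ for some $n$. So $Q=0$ by (Q1).

Put $U_n^\pm=\{\pm f>n\}$. Then $\varinjlim_n H^*(Y,U_n^\pm;L)$ is the cohomology of $M$ with coefficients in one-sided Laurent series over $L$. These series form a module over one of the Novikov rings, so both limits vanish. The Mayer–Vietoris sequence of the pairs $(Y,U_n^\pm)$ and the sequence of the triple $(Y,\,Y_+\cup U_n^-,\,U_n^-)$, followed by Poincaré duality, now give
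$$H^i(Y;L)\cong H_c^{i+1}(Y;L)\cong H_{3-i}(Y;L),$$
$$H^i(Y_+;L)\cong H_c^{i+1}(Y_-,V;L)\cong H_{3-i}(Y_-;L).$$
Up to sign, the first connecting map is cup product with the class in $H^1_c(Y;\mathbb Z)$ dual to $V$. So the first composite is $\pm\cap[V]$.

Thus $H^*(Y;-)$ and $H^*(Y_+;-)$ commute with direct limits and vanish above degree 3. This is the standard criterion for the finiteness assertion [B]. ∎

Let $\mu\in H_3(G)$ be the image of $[V]$. Conjugation by $t$ fixes $\mu$, because $tV$ is homologous to $V$.

## 3. Ends and free splittings

The next lemma rests on Crisp's idea [C] of computing the cohomology of a cyclic subgroup with coefficients in $H^1(G;\mathbb ZG)$ in two ways. Working on the space of ends gives all three conclusions at once.

**Lemma 2.** *Let $G$ be admissible.*

(a) *Every finite subgroup $F$ has $H^4(F;\mathbb Z)\cong\mathbb Z/|F|$.*

(b) *Every finitely generated one-ended subgroup is torsion-free.*

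(c) *Every nontrivial finite subgroup has finite normalizer.*

*Proof.* Let $P_*$ be the projective complex for $Y$ in Lemma 1. Its homology modules in degrees $0,1,2,3$ are $\mathbb Z$, $0$, $E=H^1(G;\mathbb ZG)$ and $H^0(G;\mathbb ZG)$. If $G$ is finite these are $\mathbb Z,0,0,\mathbb Z$. Then (a) follows by dimension shifting, and (b) and (c) are trivial.

Suppose that $G$ is infinite. With $Z_2$ the module of 2-cycles, we have exact sequences
$$0\to Z_2\to P_2\to P_1\to P_0\to\mathbb Z\to0,\qquad 0\to P_3\to Z_2\to E\to0.$$
So for every finite subgroup $F$,
$$H^3(F;E)\cong\widehat H^0(F;\mathbb Z)=\mathbb Z/|F|.\tag{1}$$
Recall that $E\cong U/\mathbb Z$, where $U$ is the module of locally constant integer functions on the compact, totally disconnected space of ends of $G$.

Let $C\le G$ have prime order. Using $C$-invariant finite clopen partitions, we see that $U$ is a direct limit of permutation $C$-modules. Hence $H^3(C;U)=0$. If $C$ fixed an end, evaluation there would make $E$ a direct summand of $U$ over $C$, contradicting (1). Thus **finite subgroups act freely on the space of ends**.

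A finite subgroup $F$ therefore has a clopen fundamental domain, so $U$ is an induced $F$-module. Hence $H^4(F;\mathbb Z)\cong H^3(F;E)$, which proves (a).

A finitely generated one-ended subgroup fixes the image of its own end, which proves (b).

If $F$ has infinite normalizer, then it has infinite centralizer, and some sequence $g_n$ in the centralizer converges to an end. For $c\in F$ the elements $cg_n=g_nc$ stay at bounded distance from $g_n$. So $F$ fixes that end, and $F=1$. ∎

The normalizer argument in the next proof is taken from [H2].

**Lemma 3.** *An admissible group $G$ is virtually torsion-free. If each finite subgroup of $G$ has at most one involution, then $G$ is a free product of infinite cyclic groups, finite groups and torsion-free one-ended groups.*

*Proof.* Take a graph of groups as in (Q2), with as few edges as possible. The one-ended vertex groups are torsion-free, so the adjacent edge groups are trivial. Killing these vertex groups maps $G$ onto the group of a finite graph of finite groups, which is virtually free [Se, II.2.6]. The map is injective on finite subgroups, so $G$ is virtually torsion-free.

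For the second assertion we show that all edge groups are trivial. Suppose that an edge $[v,w]$ of the Bass–Serre tree has stabilizer $S\ne1$. Then $G_v$ and $G_w$ are finite. If $S$ equals one of them, the edge projects to a loop, since otherwise we could collapse it. Then $S=G_v=G_w$ and the stable letter normalizes $S$, contrary to Lemma 2(c). So $S$ is proper in both.

If $|S|$ is even, let $C$ be its subgroup of order 2, which is normal in $G_v$ and $G_w$. If $|S|$ is odd, let $C=S$, and note that each of $G_v,G_w$ either has a central involution or is cyclic, by (Q3). In both cases $C$ is normalized by some $a\in G_v\setminus S$ and some $b\in G_w\setminus S$. The product $ab$ has infinite order, again contrary to Lemma 2(c). ∎

## 4. There are no dihedral subgroups

This section replaces both the classification in [H2] and the second assumption of [H1]. It is modelled on Lee's semicharacteristic proof [Le] of Milnor's theorem that dihedral groups cannot act freely on spheres.

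**Lemma 4.** *Each finite subgroup of an admissible group $G$ has at most one involution.*

*Proof.* Two distinct involutions in a finite group generate a dihedral group, and Lemma 2(a) excludes $(\mathbb Z/2)^2$. So suppose that $G$ contains an element $c$ of odd prime order $p$ and an involution $z$ with $zcz=c^{-1}$.

Let $G_0$ be a torsion-free normal subgroup of finite index, and put $A=G_0\langle c\rangle$. Then $A$ is admissible, is normalized by $z$, and has finite subgroups of orders $1$ and $p$ only. In this proof $Y$, $Y_\pm$ and $V$ denote the finite covers corresponding to $A$. Lemma 1 holds for them, and $z$ acts freely on each, preserving orientation.

Let $\Bbbk=\overline{\mathbb F}_2$. For a rank one local system $\eta$ over $\Bbbk$ on a space $X$, put
$$b_i(X;\eta)=\dim_\Bbbk H_i(X;\eta),\qquad s(X;\eta)=b_0(X;\eta)+b_1(X;\eta)\in\mathbb Z/2.$$
We find a character $\lambda:A\to\Bbbk^\times$ with three incompatible properties.

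**Step 1: $s(Y;\lambda)\ne s(Y;1)$.** Lemma 3 splits $A$ as a free product, and we may take $\langle c\rangle$ to be one of the factors. Let $\lambda_0:A\to\Bbbk^\times$ be faithful on $\langle c\rangle$ and trivial on the other factors. Put
$$\lambda(a)=\lambda_0(a)\lambda_0(zaz)^{-1}.$$
Then $\lambda$ has order $p$, $\lambda(c)\neq1$ and $z^*\lambda=\lambda^{-1}$. Conjugation by $z$ preserves $\langle c\rangle$, and by the Kurosh theorem it permutes the conjugacy classes of the other finite or one-ended factors. So $\lambda$ is trivial on those factors.

The number $s$ depends only on the fundamental group and the character, and $s(A_1*A_2)=s(A_1)+s(A_2)+1$ by Mayer–Vietoris. An infinite cyclic factor has $s=0$ for every character. The factor $\langle c\rangle$ has $s=1$ for the trivial character and $s=0$ for $\lambda$. This proves Step 1.

**Step 2: $s(Y;\eta)+s(V;\eta)$ is the same for $\eta=1$ and $\eta=\lambda$.** Use coefficients $\eta$. Since $\cap[V]$ is onto, so is $H_*(V)\to H_*(Y)$. The Mayer–Vietoris sequence therefore gives
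$$b_i(Y)+b_i(V)=b_i(Y_+)+b_i(Y_-).$$
Lemma 1 and the equation $z^*\eta=\eta^{-1}$ give $b_i(Y_-)=b_{3-i}(Y_+)$. Adding the cases $i=0,1$, we obtain
$$s(Y;\eta)+s(V;\eta)\equiv\chi(Y_+;\eta)\pmod2.$$
Compute the right side from the finite projective complex for $Y_+$. Both characters factor through the group ring $\mathbb Z[\mathbb Z/p]$ of $\lambda(A)$. This ring is commutative and has no idempotents except $0$ and $1$, so its finitely generated projective modules have constant rank. Hence $\chi(Y_+;\lambda)=\chi(Y_+;1)$.

**Step 3: $s(V;\lambda)=s(V;1)$.** Extend $\lambda$ to a homomorphism $\rho$ from $A\rtimes\langle z\rangle$ onto the dihedral group $D=\lambda(A)\rtimes\langle z\rangle$. Let $\rho_0$ be $\rho$ followed by the retraction $D\to\langle z\rangle$.

The pairs $(V/z,\rho)$ and $(V/z,\rho_0)$ define classes in the oriented bordism group $\Omega_3(BD)=H_3(D)\cong\mathbb Z/2p$. They have the same image under the surjection to $H_3(\langle z\rangle)=\mathbb Z/2$. So $p$ times their difference bounds a compact oriented smooth 4-manifold over $BD$. Let $\widehat W$ be its principal $D$-cover and $W=\widehat W/\lambda(A)$ its double cover. Then $W$ carries a local system $\omega$ with $z^*\omega\cong\omega^{-1}$, and $\partial(W,\omega)$ consists of $p$ copies each of $(V,\lambda)$ and $(-V,1)$.

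Let $r$ be the rank of $H_2(W;\omega)\to H_2(W,\partial W;\omega)$. Duality and $z$ give $b_i(W,\partial W;\omega)=b_{4-i}(W;\omega)$. Counting dimensions in the exact sequence of $(W,\partial W)$, from this map onwards, gives
$$s(\partial W;\omega)\equiv r+\chi(W)\pmod 2.$$
Here $\chi(W)$ is even, since $W$ is a double cover.

It remains to see that $r$ is even. The space $H_2(W;\omega)$ is an eigenspace for $\lambda(A)$ in $H_2(\widehat W;\Bbbk)$, and $z$ carries it to the eigenspace of the inverse character. By duality, $r$ is the rank of the form $(x,y)\mapsto x\cdot zy$ on this eigenspace. The form is alternating on $H_2(\widehat W;\mathbb F_2)$: if a generic surface $\Sigma$ represents $x$, then the free involution $z$ pairs off the points of $\Sigma\cap z\Sigma$. It stays alternating after extending scalars and restricting to a subspace, so $r$ is even. As $p$ is odd, Step 3 follows.

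Steps 2 and 3 contradict Step 1. ∎

## 5. The factors

By Lemmas 3 and 4, an admissible group $G$ is a free product of infinite cyclic, finite and one-ended groups. For a factor $H$, let $\mu_H\in H_3(H)$ be the component of $\mu$.

**Lemma 5.** *If $H$ is finite, then $\mu_H$ generates $H_3(H)$. If $H$ is one-ended, then it is an orientable $PD_3$-group with fundamental class $\mu_H$.*

*Proof.* The classifying map $Y\to BG$ is 2-connected. So by Lemma 1, for any coefficients, $\cap\mu$ is injective on $H^2(G)$ and maps $H^1(G)$ onto $H_2(G)$.

These two properties pass to $H$. Write $G=H*R$, with inclusion $\iota:H\to G$ and retraction $q:G\to H$, and let $G$ act on an $H$-module $L$ through $q$. For $y\in H^2(H;L)$ and $x\in H^1(G;L)$, naturality gives
$$q^*y\cap\mu=\iota_*(y\cap\mu_H),\qquad q_*(x\cap\mu)=\iota^*x\cap\mu_H,$$
because $\mu=\mu_H+\mu_R$ and $q$ kills $R$. Write $c_i:H^i(H;L)\to H_{3-i}(H;L)$ for cap product with $\mu_H$. It follows that $c_2$ is injective and $c_1$ is surjective, for all $L$.

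If $H$ is finite, dimension shifting provides an $L$ with $H^2(H;L)\cong\mathbb Z/|H|$. So the order of $\mu_H$ is divisible by $|H|$, which is the order of $H_3(H)$ by Lemma 2(a).

Now let $H$ be one-ended, and omit it from the notation. Then $H^0(\Phi)=H^1(\Phi)=0$ for all free modules $\Phi$. The maps $c_i$ commute up to sign with connecting maps. A sequence $0\to L'\to\Phi\to L\to0$ gives
$$H^1(L)\hookrightarrow H^2(L'),\qquad H^0(L)\cong H^1(L'),\qquad H_3(L)\cong H_2(L').$$
The first shows that $c_1$ is always injective, hence bijective. The other two then show that $c_0$ is bijective.

Next take a sequence $0\to L\to J\to L''\to0$ with $J=\operatorname{Hom}_{\mathbb Z}(\Phi,\mathbb Q/\mathbb Z)$ for some free $\Phi$. The module $J$ is injective, so $H^i(L'')\cong H^{i+1}(L)$ for $i\ge1$. The group $H$ is $FP_2$, being a retract of $G$, so $H_i(J)\cong\operatorname{Hom}(H^i(\Phi),\mathbb Q/\mathbb Z)=0$ for $i=0,1$. Hence
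$$H_2(L'')\twoheadrightarrow H_1(L),\qquad H_1(L'')\cong H_0(L),\qquad H_0(L'')=0.$$
These show in turn that $c_2$ is always surjective, hence bijective, that $c_3$ is bijective, and that $H^4(L)\cong H^3(L'')=0$. Thus $\operatorname{cd}H\le3$ and all the $c_i$ are isomorphisms. ∎

Lemmas 2–5 prove Theorem B.

**Lemma 6.** *Let $F$ be as in* (Q3). *Let $\beta$ be an automorphism of $F$ which acts trivially on $H_3(F)$ and fixes no nonzero element of $H_1(F)$. Then $F$ acts freely and orthogonally on $S^3$ in such a way that $\beta$ is induced by an orientation-preserving isometry of $S^3/F$.*

*Proof.* The map $\beta-1$ is bijective on $H_1(F)$, so $F$ has no characteristic subgroup of index 2. Hence $F=B\times\mathbb Z/m$ with $B=1$, $Q_8$, $T_k^*$ or $I^*$. Also $\beta$ acts trivially on $H^4(F;\mathbb Z)=\operatorname{Ext}(H_3(F),\mathbb Z)$. We define two homomorphisms from $F$ to the unit quaternions $S^3=SU(2)$.

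Let $C$ be the cyclic group $F/Q_8$ if $B=T_k^*$ with $k\ge2$, and $F/B$ otherwise. Let $\psi:F\to C\subset S^1\subset\mathbb C$ be the projection. Then $\beta$ acts on $C$ as a power $u$, with $u-1$ invertible modulo $|C|$. It acts by $u^2$ on $H^4(C;\mathbb Z)\cong\mathbb Z/|C|$. This group injects into $H^4(F;\mathbb Z)$, since $C$ is a retract of $F$. So $u^2\equiv1$, whence $u\equiv-1$, and
$$\psi\beta=j\psi j^{-1}.$$

The quotient of $F$ by its largest normal subgroup of odd order is $1$, $Q_8$, $T_1^*$ or $I^*$. Embed it in $S^3$ to obtain $\sigma:F\to S^3$. The first three groups have only one embedding up to conjugacy. The group $I^*$ has two. Their second Chern classes are different, since they restrict to $-x^2$ and $-4x^2$ on $\mathbb Z/5$, where $x$ generates $H^2(\mathbb Z/5;\mathbb Z)$. Now $\sigma\beta$ and $\sigma$ have the same kernel and the same second Chern class. Hence
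$$\sigma\beta=a\sigma a^{-1}\quad\text{for some }a\in S^3.$$

Let $F$ act on $S^3$ by
$$g\cdot y=\sigma(g)\,y\,\psi(g)^{-1}.$$
If $g$ has a fixed point, then $\sigma(g)$ and $\psi(g)$ are conjugate, and so have the same order. This order divides $|\sigma(F)|$ and $|C|$. So it is $1$, or possibly $3$ when $B=T_k^*$ with $k\ge2$. In that case, however, if $\sigma(g)$ has order $3$ then $3^k$ divides the order of $\psi(g)$. Thus $g\in\ker\sigma\cap\ker\psi=1$, and the action is free.

Finally, the rotation $h(y)=ayj^{-1}$ satisfies $h(g\cdot y)=\beta(g)\cdot h(y)$. ∎

## 6. Proof of Theorem A

For (1)⇒(2), take the closed fibre and its monodromy. For (2)⇒(3), note that $\pi/\pi'\cong\mathbb Z$ forces $\nu=\pi'$.

Assume (3). Surgery on a 2-knot with group $\pi$ gives a closed orientable 4-manifold with Euler characteristic $0$ and group $\pi$. So $G=\pi'$ is admissible. Write $G=G_1*\dots*G_n$ as in Theorem B, and let $\theta$ be conjugation by a meridian $t$. Then $\theta$ fixes $\mu$. Since $H_1(\pi)=\mathbb Z$, the map $\theta-1$ is surjective on the finitely generated abelian group $H_1(G)$, and hence injective.

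**Reduction to the factors.** The automorphisms which map each factor onto a factor normalize the set of elementary automorphisms. So by (Q4), $\theta=w\alpha$, where $w$ is a product of elementary automorphisms and $\alpha$ maps each factor onto a factor. On each finite or one-ended factor, $w$ is conjugation by an element of $G$. Therefore $\alpha$ fixes $\mu$, and $\alpha$ agrees with $\theta$ on the first homology of the finite factors.

Consider a cycle of $\alpha$, say $G_1\to\dots\to G_r\to G_1$, and put $\beta=\alpha^r|_{G_1}$. Then $\beta$ fixes $\mu_{G_1}$. We claim that $\beta$ is induced by an orientation-preserving homeomorphism $h_1$ of a closed oriented 3-manifold $N_1$ with group $G_1$.

* If $G_1\cong\mathbb Z$, take $S^1\times S^2$, with the identity or the product of a reflection in each factor.
* If $G_1$ is one-ended, Lemma 5 and the assumption of the theorem give an aspherical $N_1$ with $[N_1]=\mu_{G_1}$. Apply (Q5).
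* If $G_1$ is finite, $\beta$ acts trivially on $H_3(G_1)$ by Lemma 5. If $\beta$ fixes $y\in H_1(G_1)$, then $\theta$ fixes $y+\alpha y+\dots+\alpha^{r-1}y$, and so $y=0$. Apply Lemma 6.

After an isotopy, $h_1$ is the identity on a ball about the base point. It can be made to induce $\beta$ exactly, since dragging the base point around a loop realizes any inner automorphism.

**The fibre and monodromy.** For each cycle take $r$ copies of $N_1$, and identify their groups with $G_1,\dots,G_r$ by $1,\alpha,\dots,\alpha^{r-1}$. Form the connected sum $N$ of all these manifolds, by attaching them to a 3-sphere with $n$ holes. Map each copy identically to the next one in its cycle, and map the last to the first by $h_1$. Extend this over the holed sphere by moving the holes. The result is an orientation-preserving homeomorphism of $N$ which induces $\alpha$.

Each elementary automorphism is also induced by an orientation-preserving homeomorphism of $N$: slide a summand, or one foot of a handle $S^1\times S^2$, around a loop representing $g$. So $\theta=w\alpha$ is induced by an orientation-preserving homeomorphism $h$ of $N$. As before, we may take $h$ to be the identity on a ball $D^3$ about the base point.

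**The knot.** The mapping torus $X$ of $h$ on $N\setminus\operatorname{int}D^3$ has group $G\rtimes_\theta\mathbb Z=\pi$. Its boundary is $S^2\times S^1$, and the circle factor represents $t$. Since $t$ normally generates $\pi$, the closed manifold $X\cup(S^2\times D^2)$ is simply connected. It has Euler characteristic 2, so it is a homotopy 4-sphere, and hence is homeomorphic to $S^4$. In it, $S^2\times\{0\}$ is a fibred 2-knot with group $\pi$. ∎

The assumption on $PD_3$-groups was used only for the one-ended factors of $\pi'$. In particular, with no assumption, every 2-knot group whose commutator subgroup is finitely generated and virtually free is the group of a fibred 2-knot.
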